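\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\Fal}{\mathrm{Fal}}
\newcommand{\val}{\mathrm{val}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal constants in the bigness of the\\ admissible canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Yuan \cite{Yua} proved that the admissible canonical bundle of a family of curves
with maximal variation is big. We ask how much of the Hodge bundle can be
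subtracted from its self-pairing before bigness is lost. The answer has three parts.
\begin{enumerate}[(1)]
\item An inequality between Zhang's invariants of a metrized graph, which is sharp
in genus two and as the genus tends to infinity (cf.\ \S\ref{sec graph}).
\item Bigness with a coefficient which equals $4/27$ in genus two and tends to $4/3$
with the genus, over $\ZZ$ and over fields of characteristic zero or of large
characteristic (cf.\ \S\ref{sec big}). This is our main theorem.
\item Examples showing that neither $4/27$ nor $4/3$ can be increased
(cf.\ \S\ref{sec opt}).
\end{enumerate}

For an integer $g>1$, put $u=\sqrt{g-1}$ and
$$
a_g=\frac{4u^3}{3u^3+8u^2+4u+12},\qquad
b_g=\max\left\{\frac{4}{27},\ \frac{12u^3}{17u^3+48u^2+24u+72}\right\}.
$$
The sequence $a_g$ is increasing, with
$$
a_2=\frac4{27},\qquad \frac43-\frac{4}{\sqrt{g-1}}<a_g<\frac43 .
$$

\subsection{Fiberwise bigness}

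Let $C$ be a curve of genus $g>1$ over a number field or a function field of one
variable. Let $[\ol\omega_{C,a}^2]$ be the normalized self-intersection number of
the admissible canonical bundle of Zhang \cite{Zha1}, and let $h_\Fal(C)$ be the
stable Faltings height. Following a strategy of Wilms \cite{Wil1}, Yuan
\cite[Thm.~4.11, Thm.~4.14]{Yua} proved
$$
[\ol\omega_{C,a}^2]\geq \frac1{12}\,h_\Fal(C),
$$
up to an additive constant depending on $g$ in the number field case.
Over function fields, his argument gives a coefficient tending to $12/47$ as
$g\to\infty$ (cf.\ \cite[Rem.~4.12]{Yua}). In characteristic zero, inserting the
positivity of the Gross--Schoen height \cite{Zha2,Zha3} into the same argument
raises this limit to $1/2$. These are the best coefficients that we know of.

\begin{thm}[Proposition \ref{function fields}, \S\ref{sec arith}]\label{fiberwise}
Let $g>1$, and let $c$ be a rational number with $0<c<a_g$. There are constants
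$c_0$ and $p_0$, depending only on $(g,c)$, such that the following hold for every
curve $C$ of genus $g$ over a field $K$.
\begin{enumerate}[(1)]
\item If $K$ is a function field of characteristic $0$, then
$[\ol\omega_{C,a}^2]\geq a_g\,h_\Fal(C)$.
\item If $K$ is any function field, then
$[\ol\omega_{C,a}^2]\geq b_g\,h_\Fal(C)$.
\item If $K$ is a function field of characteristic $p>p_0$, then
$[\ol\omega_{C,a}^2]\geq c\,h_\Fal(C)$.
\item If $K$ is a number field, then
$[\ol\omega_{C,a}^2]\geq c\,(h_\Fal(C)-c_0)$.
\end{enumerate}
\end{thm}

Part (4) enlarges the radius in the uniform Bogomolov-type theorem for curves of
large height. Indeed, for $0<t<1/(8g)$, Yu--Yuan--Zhou \cite[Thm.~1.11]{YYZ} bound
the number of $x\in C(\ol\QQ)$ with $\wh h(x-\alpha)\leq t\,[\ol\omega_{C,a}^2]$ in
terms of $(g,t)$ alone. Here $\alpha$ is any divisor class of degree one, and $\wh h$
is the N\'eron--Tate height of the theta divisor. Hence for every $c_1<a_g/(8g)$,
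the number of $x$ with $\wh h(x-\alpha)\leq c_1h_\Fal(C)$ is bounded in terms of
$(g,c_1)$, once $h_\Fal(C)$ is large in terms of $(g,c_1)$.

\subsection{Bigness with optimal coefficients}

For a smooth relative curve $\pi:X\to S$, let $\ol\omega_{X/S,a}$ be the admissible
canonical bundle of \cite{Yua}, and let $\ol\lambda_S$ be the Hodge bundle. Both are
adelic in the sense of Yuan--Zhang \cite{YZ}. Write
$$
\ol\kappa_S=\pi_*\langle\ol\omega_{X/S,a},\ol\omega_{X/S,a}\rangle
$$
for the Deligne pairing. The main theorem of \cite{Yua} says that
$\ol\omega_{X/S,a}$, or equivalently $\ol\kappa_S$, is nef and big when $\pi$ has
maximal variation. Its proof compares $\ol\kappa_S$ with a small multiple of
$\ol\lambda_S$ (cf.\ \cite[Thm.~3.8, Rem.~3.9]{Yua}). Our main result sharpens this
comparison.

\begin{thm}[\S\ref{sec geom}, \S\ref{sec arith}]\label{main}
Let $g>1$, and let $c$ be a rational number with $0<c<a_g$. There are constants
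$c_0$ and $p_0$, depending only on $(g,c)$, with the following property.
Suppose that $k$ is $\ZZ$ or a field, that $S$ is a normal integral scheme, flat and
quasi-projective over $k$, and that $\pi:X\to S$ is a smooth relative curve of
genus $g$ with maximal variation. If $k$ is a field, assume one of the following:
$$
\mathrm{char}(k)=0,\qquad \mathrm{char}(k)>p_0,\qquad\text{or}\qquad c<b_g.
$$
Put $\ol M=\ol\lambda_S$ if $k$ is a field, and $\ol M=\ol\lambda_S-\CO(c_0)$ if
$k=\ZZ$. Then:
\begin{enumerate}[(1)]
\item $\ol\kappa_S-c\,\ol M$ is big on $S$;
\item $4g(g-1)\,\ol\omega_{X/S,a}-c\,\pi^*\ol M$ is big on $X$.
\end{enumerate}
\end{thm}

Let $s_g$ be the supremum of the numbers $c$ for which
$\ol\kappa_S-c\ol\lambda_S$ is big for all families of genus $g$ with maximal
variation in characteristic zero.

\begin{thm}[\S\ref{sec opt}]\label{optimal}
We have
$$
a_g\leq s_g\leq\frac43\Big(1-\frac1g\Big)^2,\qquad
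\min_{g>1}s_g=s_2=\frac4{27},\qquad \lim_{g\to\infty}s_g=\frac43 .
$$
The same statements hold for the supremum of the numbers $c$ for which
$[\ol\omega_{C,a}^2]-c\,h_\Fal(C)$ is bounded below on the curves of genus $g$ over
$\ol\QQ$. Moreover, in every characteristic, $4/27$ is the largest $c$ such that
$[\ol\omega_{C,a}^2]\geq c\,h_\Fal(C)$ for all curves of genus $>1$ over function
fields.
\end{thm}

The following table compares the coefficients, truncated to three decimals.
$$
\begin{array}{l|cccc}
 & g=2 & g=5 & g=10 & g\to\infty\\ \hline
\text{proof of \cite[Thm.~4.11]{Yua}} & 0.111 & 0.109 & 0.170 & 12/47\\
b_g & 4/27 & 0.214 & 0.313 & 12/17\\
a_g & 4/27 & 0.421 & 0.610 & 4/3\\
\text{upper bound} & 4/27 & 0.853 & 1.080 & 4/3
\end{array}
$$

Three things are left open. We do not determine $s_g$ for a fixed $g>2$. The
constants $c_0,p_0$ are not explicit. Finally, in a fixed positive characteristic
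our coefficient tends only to $12/17$. It would tend to $4/3$ if the Gross--Schoen
height were non-negative there, as conjectured in \cite{Zha2}.

Other recent work extends \cite{Yua} in different directions. Wilms \cite{Wil3} and
Yu--Yuan--Zhou \cite{YYZ} give explicit lower bounds for the archimedean
$\varphi$-invariant. Gao--Ge--K\"uhne \cite{GGK} and Lin--Lu--Yap \cite{LLY} bound
the heights of subvarieties of abelian varieties from below by Faltings heights,
with non-explicit coefficients. Gao--Zhang \cite{GZ} and Dong \cite{Don} study the
geometric positivity of the Gross--Schoen line bundle.

\subsection{An inequality on metrized graphs}

The global inputs of our proofs are known, and include Yuan's theorem itself.
The new input is local. Let $\ell$ be the total length of a polarized metrized
graph, and let $\epsilon,\varphi$ be the invariants of Zhang \cite{Zha1,Zha2}.

\begin{thm}[Theorem \ref{graph}]\label{graph intro}
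Every polarized metrized graph of genus $g>1$ satisfies
$$
\ell+\epsilon\leq\Big(8+\frac{24}{\sqrt{g-1}}\Big)\varphi,\qquad
\ell\leq\Big(6+\frac{24}{\sqrt{g-1}}\Big)\varphi .
$$
\end{thm}

A single loop shows that $8$ and $6$ cannot be lowered. Zhang \cite{Zha2}
conjectured that $\ell/\varphi$ is bounded in each genus, and Cinkir
\cite[Thm.~2.11]{Cin1} proved this with a bound tending to $14$ as $g\to\infty$.
The resulting bound for $(\ell+\epsilon)/\varphi$ in \cite{Yua} tends to $23$.
Our proof has three steps.

\medskip\noindent\emph{Step 1}.
By formulas of Cinkir, it suffices to bound from below the mean resistance between
two points of the canonical divisor. Grounding one of the two points gives an
inequality which is already in \cite{Cin1}. For our purpose it loses a factor of two.

\medskip\noindent\emph{Step 2}.
We replace the grounded point by a probability measure $\nu$. For each point $x$, we
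cut the graph at $x$ and apply a unit voltage across the cut. A suitable function of
this voltage gives a lower bound for the energy of $\nu-\delta_x$. The error term is
the mean difference of the voltage with respect to $\nu$.

\medskip\noindent\emph{Step 3}.
We integrate over $x$. The error is at most a constant times the geometric mean of
$\ell$ and the mean resistance, while the main term is $g$ times the mean
resistance. So the factor of two is recovered up to $O(g^{-1/2})$.

\subsection{Notations and terminology}

Curves over fields are smooth, projective and geometrically connected. Function
fields have one variable. We put
$[\ol\omega_{C,a}^2]=\ol\omega_{C/K,a}^2/[K:\QQ]$ over a number field and
$[\ol\omega_{C,a}^2]=\ol\omega_{C/K,a}^2$ over a function field, and normalize
$h_\Fal$ accordingly, as in \cite[\S4.3]{Yua}. A family has \emph{maximal variation}
if its moduli morphism is generically finite onto its image.

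Adelic line bundles have rational coefficients and are written additively.
\emph{Big} means of positive volume. The symbol $\CO(t)$ denotes the pull-back of the
hermitian line bundle of arithmetic degree $t$ on $\Spec\ZZ$. Over $\ZZ$, the bundle
$\ol\lambda_S$ carries the Faltings metric (cf.\ \cite[\S3.1]{Yua}). Over a field,
it is the pull-back of the Hodge $\QQ$-line bundle on the coarse moduli space
$\ol M_g$ of stable curves.

\section{Invariants of metrized graphs}\label{sec graph}

This section proves the following theorem, and involves no algebraic geometry.

\begin{thm}\label{graph}
For a polarized metrized graph of genus $g>1$, and $u=\sqrt{g-1}$,
$$
\ell+\epsilon\leq\Big(8+\frac{24}{u}\Big)\varphi,\qquad
\ell\leq\Big(6+\frac{24}{u}\Big)\varphi .
$$
If $g=3$, then moreover $\ell+\epsilon\leq\frac{45}{2}\varphi$.
\end{thm}

\subsection{Review on metrized graphs}

Let $\Gamma$ be a compact connected metrized graph, with length measure $dx$ and
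total length $\ell$. A \emph{polarization} is a finitely supported function
$\mathbf q:\Gamma\to\ZZ_{\geq0}$ such that the canonical divisor
$$
K=\sum_p\big(\val(p)-2+2\mathbf q(p)\big)\,p
$$
is effective. Its degree is $2g-2$, where $g=b_1(\Gamma)+\sum_p\mathbf q(p)$ is the
\emph{genus}. We assume $g>1$ and take the support $V$ of $K$ as the vertex set.
Loops and multiple edges are allowed. Orient every edge, and identify an edge $e$
with an interval $[0,L_e]$.

Let $r(x,y)$ be the effective resistance, extended bilinearly to measures and
divisors. Let $R_e\in[0,\infty]$ be the resistance between the endpoints of $e$ after
the interior of $e$ is removed. Define a function $\rho$ by $\rho=1/(L_e+R_e)$ on $e$,
so that $\rho=0$ on bridges. The admissible probability measure $\mu$ is given by
$$
g\mu=\rho\,dx+\sum_p\mathbf q(p)\,\delta_p
$$
(cf.\ \cite[Lem.~3.7]{Zha1}). We use three standard facts.

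First, let $\eta$ be a finitely supported signed measure of total mass zero. Its
potential $P(x)=-\frac12r(x,\eta)$ is continuous and piecewise linear, and
\begin{equation}\label{energy}
\int F\,d\eta=\int_\Gamma F'P'\,dx,\qquad
\int_\Gamma (P')^2dx=-\frac12r(\eta,\eta)
\end{equation}
for every continuous piecewise linear function $F$.

Second, the $\tau$-invariant of $\Gamma$ satisfies, for every $p\in\Gamma$,
\begin{equation}\label{tau}
4\tau=\int_\Gamma\Big(\frac{\partial}{\partial x}r(p,x)\Big)^2dx,\qquad
2\tau=g\,r(p,\mu)-\frac12r(p,K).
\end{equation}
See \cite[\S14]{BR}, noting that $g\mu-\frac12\delta_K$ is the canonical measure of
Chinburg--Rumely.

Third, by Cinkir \cite[\S4]{Cin1},
$$
\epsilon=\frac{4g-4}{g}\,\tau+\frac{r(K,K)}{2g},\qquad
\varphi=\frac{5g-2}{g}\,\tau+\frac{r(K,K)}{4g}-\frac\ell4 .
$$
It is convenient to change variables to
$$
\sigma=\frac\ell2-6\tau,\qquad w=\frac{r(K,K)}{8(g-1)^2}\geq0 .
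$$
Then the two formulas become
\begin{equation}\label{formulas}
\epsilon=2\varphi+\sigma,\qquad
6g\,\varphi=(g-1)\,\ell-(5g-2)\,\sigma+12(g-1)^2w .
\end{equation}
So we need upper bounds for $\sigma$ in terms of $\ell$ and $w$.

\subsection{Cutting the graph at a point}

Let $x$ be an interior point of an edge $e$. Cutting $\Gamma$ at $x$ gives a graph
$\Gamma_x$ with two new endpoints: $x^-$ on the segment $[0,x]$, and $x^+$ on the
segment $[x,L_e]$. Let
$$
f_x:\Gamma_x\longrightarrow[0,1]
$$
be the function with $f_x(x^-)=0$ and $f_x(x^+)=1$ which is harmonic at all other
points. If $e$ is a bridge, then $f_x$ is locally constant. Otherwise the resistance
between $x^-$ and $x^+$ is $L_e+R_e$. In both cases the current through the two new
endpoints is $\rho(x)$.

\begin{lem}\label{voltage}
Let $p,q\in V$.
\begin{enumerate}[(1)]
\item On each edge, $x\mapsto f_x(p)$ is affine of slope $\rho$, and
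$\frac{\partial}{\partial x}r(p,x)=1-2f_x(p)$.
\item We have
$$
\int_\Gamma f_x(p)\big(1-f_x(p)\big)dx=\frac\ell4-\tau,\qquad
\int_\Gamma\big(f_x(p)-f_x(q)\big)^2dx=r(p,q).
$$
\item For every continuous piecewise linear function $\psi$ on $[0,1]$,
$$
\int_{\Gamma_x}\big((\psi\circ f_x)'\big)^2=\rho(x)\int_0^1\psi'(t)^2dt .
$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear on a bridge. Suppose that $e$ is not a bridge. Seen from $p$ and
the two endpoints of $e$, the complement of $e$ is electrically equivalent to a star
with three arms. Let $R_0$ be the resistance of the arm at $p$, and let $R_-,R_+$ be
those of the arms at the initial and terminal points of $e$. Then $R_-+R_+=R_e$, and
$$
f_x(p)=\frac{R_-+x}{L_e+R_e},\qquad
r(p,x)=R_0+\frac{(R_-+x)(R_++L_e-x)}{L_e+R_e}.
$$
Differentiating gives (1).

The first identity of (2) follows from (1) and \eqref{tau}. For the second, apply
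\eqref{energy} to $\eta=\delta_p-\delta_q$. By (1), its potential has derivative
$f_x(p)-f_x(q)$ at $x$.

For (3), put $\Psi(t)=\int_0^t(\psi')^2$. The left-hand side equals
$\int_{\Gamma_x}(\Psi\circ f_x)'f_x'$. Integrate by parts. Since $f_x$ is harmonic
away from $x^\pm$, only these two points contribute, and the result is
$\rho(x)(\Psi(1)-\Psi(0))$.
\end{proof}

Let $\nu$ be a probability measure on $V$. Put
$$
w_\nu=\frac12r(\nu,\nu),\qquad \gamma(x)=r(x,\nu)-w_\nu .
$$
Then $\gamma(x)=-\frac12r(\nu-\delta_x,\nu-\delta_x)$, which is non-negative by
\eqref{energy}. For $x\notin V$, define
\begin{align*}
m(x)&=\int f_x(p)\,d\nu(p),\\
v(x)&=\frac12\iint\big(f_x(p)-f_x(q)\big)^2d\nu(p)\,d\nu(q),\\
d(x)&=\frac12\iint\big|f_x(p)-f_x(q)\big|\,d\nu(p)\,d\nu(q).
\end{align*}
Thus $m$ is the mean and $v$ is the variance of the voltage. In particular,
$m(1-m)=v+\int f_x(1-f_x)\,d\nu$. So Lemma \ref{voltage}(2) gives
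\begin{equation}\label{moments}
\int_\Gamma v\,dx=w_\nu,\qquad \int_\Gamma m(1-m)\,dx=\frac\ell4-\tau+w_\nu .
\end{equation}
The next lemma is the key estimate of the paper.

\begin{lem}\label{key}
For every $x\in\Gamma\setminus V$,
$$
\rho(x)\,\gamma(x)\geq m(x)\big(1-m(x)\big)-d(x).
$$
\end{lem}

\begin{proof}
Fix $x$. For $t\in[0,1]$, let $H(t)=\nu\{p:f_x(p)>t\}$. Then
$$
m=\int_0^1H\,dt,\qquad d=\int_0^1H(1-H)\,dt .
$$
Hence the right-hand side of the lemma equals
$$
E=\int_0^1H^2dt-m^2=\int_0^1(H-m)^2dt .
$$
Put $\psi(t)=\int_0^t(H-m)$. As $\psi(0)=\psi(1)=0$, the function
$F=\psi\circ f_x$ descends to a continuous piecewise linear function on $\Gamma$
with $F(x)=0$. We have
$$
\int F\,d(\nu-\delta_x)=\int_0^1\psi'H\,dt=E,\qquad
\int_\Gamma (F')^2=\rho(x)E,
$$
where the second equality is Lemma \ref{voltage}(3). Apply \eqref{energy} to
$\eta=\nu-\delta_x$. The Cauchy--Schwarz inequality gives
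$E^2\leq\rho(x)E\cdot\gamma(x)$, and the lemma follows.
\end{proof}

\subsection{Upper bounds for $\sigma$}

\begin{prop}\label{sigma}
Put $N=2g-2$. Then:
\begin{enumerate}[(1)]
\item $\displaystyle \sigma\leq 2(g-3)\,w+2\sqrt{\frac{1-N^{-2}}{3}\,\ell\,w}$;
\item $\sigma\leq4(g-1)\,w$;
\item $\displaystyle \sigma\leq\frac{g-1}{2g+4}\,\ell$.
\end{enumerate}
\end{prop}

Only (1) is new. Part (2) is equivalent to Cinkir's bound
$\lambda\geq g\ell/(8g+4)$ for Zhang's $\lambda$-invariant \cite{Cin1}, and (3) is a
case of his bounds for $\tau$ in \cite{Cin2}. We need these two only for $g\leq3$,
and include their short proofs.

\begin{proof}
Let $\nu$ be any probability measure on $V$. Since $\gamma\geq0$ and
$\rho\,dx\leq g\mu$, equation \eqref{tau} gives
$$
\int_\Gamma\rho\,\gamma\,dx\leq g\int\gamma\,d\mu=2\tau+\frac12r(K,\nu)-g\,w_\nu .
$$
Integrate Lemma \ref{key}, use \eqref{moments}, and multiply by two. We obtain
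\begin{equation}\label{integrated}
\sigma\leq r(K,\nu)-2(g+1)\,w_\nu+2\int_\Gamma d(x)\,dx .
\end{equation}
For $\nu=\delta_p$, this reads $\sigma\leq r(K,p)$. Averaging over $p$ with respect
to $\delta_K/N$ gives (2).

From now on, take $\nu=\delta_K/N$. Then $w_\nu=w$ and $r(K,\nu)=4(g-1)w$.
Fix $x$, and let $t_1\leq\dots\leq t_N$ be the values of $f_x$ at the points of $K$,
counted with multiplicity. Then
$$
d(x)=\frac1{N^2}\sum_{i<j}(t_j-t_i)=\frac1{N^2}\sum_{i=1}^N(2i-N-1)\big(t_i-m(x)\big).
$$
We have $\sum_i(2i-N-1)^2=N(N^2-1)/3$ and $\sum_i(t_i-m(x))^2=Nv(x)$. So the
Cauchy--Schwarz inequality gives the classical bound for Gini's mean difference,
$$
d(x)^2\leq\frac{1-N^{-2}}3\,v(x).
$$
By \eqref{moments}, we also have $\int_\Gamma\sqrt v\,dx\leq\sqrt{\ell w}$.
Substituting in \eqref{integrated} gives (1).

For (3), rewrite \eqref{moments} as
$$
\tau=\int_\Gamma\Big(\big(m-\tfrac12\big)^2+v\Big)dx .
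$$
Fix an edge $e$ and put $z=\rho L_e\in[0,1]$. Since $m$ is affine of slope $\rho$ on
$e$, we have $\int_e(m-\frac12)^2dx\geq L_ez^2/12$. For $x\in e$, the values of $f_x$
at the two endpoints of $e$ differ by $1-z$. Each vertex has mass at least $1/N$, so
$v\geq(1-z)^2/(2N)$ on $e$. Finally,
$$
\frac{z^2}{12}+\frac{(1-z)^2}{2N}\geq\frac1{12+2N}.
$$
Hence $\tau\geq\ell/(4g+8)$, which is (3).
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem \ref{graph}]
By \eqref{formulas}, the first inequality is equivalent to
\begin{equation}\label{target}
\ell+\sigma\leq\Big(6+\frac{24}u\Big)\varphi .
\end{equation}
If $\sigma\geq0$, this also implies the second inequality. If $\sigma<0$, the second
inequality holds because \eqref{formulas} gives
$6\varphi\geq\frac{u^2}{u^2+1}\ell\geq\frac u{u+4}\ell$.
We prove \eqref{target} in three cases.

\medskip\noindent\emph{The case $g\geq4$}.
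Put
$$
A=u^4+2u^3+7u^2+2u+6,\qquad B=3u^3+10u^2+2u+6 .
$$
We need $Q=6g(u+4)\varphi-gu(\ell+\sigma)$ to be non-negative. Substituting
\eqref{formulas} and $g=u^2+1$ gives
$$
Q=(4u^2-u)\,\ell+12u^4(u+4)\,w-2B\sigma .
$$
By Proposition \ref{sigma}(1), $\sigma\leq2(u^2-2)w+2\sqrt{\ell w/3}$. Since
$12u^4(u+4)-4(u^2-2)B=8A$, we get
$$
Q\geq(4u^2-u)\,\ell+8A\,w-4B\sqrt{\ell w/3}.
$$
By the inequality of arithmetic and geometric means, it suffices to check
$6A(4u^2-u)\geq B^2$. Expanding,
\begin{align*}
6A(4u^2-u)-B^2&=15u^6-18u^5+44u^4-70u^3+8u^2-60u-36\\
&\geq u^4\Big(15u^2-18u+44-\frac{70}u-\frac{60}{u^3}-\frac{36}{u^4}\Big).
\end{align*}
The last factor is increasing for $u\geq\sqrt3$, and its value at $\sqrt3$ is
$85-48\sqrt3>0$.

\medskip\noindent\emph{The case $g=3$}.
Proposition \ref{sigma}(3) gives $\sigma\leq\ell/5$. Cinkir \cite[p.~318]{Cin3}
proved $\varphi\geq17\ell/288$ for all polarized metrized graphs of genus three.
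Therefore
$$
\ell+\sigma\leq\frac65\cdot\frac{288}{17}\,\varphi\leq\frac{41}2\,\varphi .
$$
This gives $\ell+\epsilon\leq\frac{45}2\varphi$. It also gives \eqref{target}, as
$41/2<6+12\sqrt2$.

\medskip\noindent\emph{The case $g=2$}.
Parts (1) and (2) of Proposition \ref{sigma} give
$$
\sigma\leq-2w+\sqrt{\ell w}\leq\frac\ell{12}+w,\qquad \sigma\leq4w .
$$
By \eqref{formulas}, $12\varphi=\ell-8\sigma+12w$. Hence
$$
30\varphi-\ell-\sigma=18\Big(\frac\ell{12}+w-\sigma\Big)+3(4w-\sigma)\geq0 .
$$
This is \eqref{target} for $u=1$.
\end{proof}

\section{Bigness of the admissible canonical bundle}\label{sec big}

We now prove Theorems \ref{fiberwise} and \ref{main}. In \S\ref{sec ff} we treat a
single curve over a function field, in \S\ref{sec geom} a family over a field, and in
\S\ref{sec arith} a family over $\ZZ$. Large characteristics come out of the last case.

\subsection{Curves over function fields}\label{sec ff}

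Let $C$ be a curve of genus $g>1$ over a function field $K$. Extending the constant
field or making a finite extension of $K$ multiplies all the invariants below by the
same positive number. So we may assume that the constant field is algebraically
closed and that $C$ is semistable. Let $\delta(C),\epsilon(C),\varphi(C)$ be the sums
of $\ell,\epsilon,\varphi$ over the reduction graphs of $C$.

The Noether formula and \cite[Thm.~4.4]{Zha1} give
\begin{equation}\label{noether}
12\,h_\Fal(C)=\ol\omega_{C/K,a}^2+\delta(C)+\epsilon(C).
\end{equation}
If $K$ has characteristic zero, then
\begin{equation}\label{zhang}
\varphi(C)\leq\frac{2g+1}{2g-2}\,\ol\omega_{C/K,a}^2 .
\end{equation}
This is Zhang's formula for the Gross--Schoen height together with the Hodge index
theorem; see \cite[Thm.~1.3.1, \S1.4]{Zha2} and \cite{Zha3}. For hyperelliptic curves
in any characteristic, \eqref{zhang} is an equality by \cite[Cor.~1.3.3]{Zha2}. In
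general, \cite[Prop.~6.1]{LSW}, based on \cite{Wil2}, gives
\begin{equation}\label{wilms}
\varphi(C)\leq\frac{2g+1}{g-1}\,\ol\omega_{C/K,a}^2 .
\end{equation}

\begin{prop}\label{function fields}
We have $\ol\omega_{C/K,a}^2\geq b_g\,h_\Fal(C)$. If $K$ has characteristic zero or
$C$ is hyperelliptic, then $\ol\omega_{C/K,a}^2\geq a_g\,h_\Fal(C)$.
\end{prop}

\begin{proof}
By \eqref{noether} and Theorem \ref{graph},
$$
12\,h_\Fal(C)\leq\ol\omega_{C/K,a}^2+\Big(8+\frac{24}u\Big)\varphi(C).
$$
The second statement follows from \eqref{zhang}, because
$$
1+\Big(8+\frac{24}u\Big)\frac{2u^2+3}{2u^2}=\frac{12}{a_g}.
$$
Using \eqref{wilms} instead gives the coefficient $12u^3/(17u^3+48u^2+24u+72)$.
This is increasing in $u$ and exceeds $4/27$ at $u=\sqrt3$, so it equals $b_g$ for
$g\geq4$.

It remains to obtain the coefficient $4/27$ for $g\leq3$. If $g=2$, then $C$ is
hyperelliptic and $a_2=4/27$. If $g=3$, use \eqref{wilms} with the last statement of
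Theorem \ref{graph}, and note that $1+\frac{45}2\cdot\frac72<81$.
\end{proof}

\subsection{Families over a field}\label{sec geom}

Let $\pi:X\to S$ be as in Theorem \ref{main}. We recall the facts that we need.
\begin{enumerate}[(a)]
\item The bundles $\ol\omega_{X/S,a}$ and $\ol\kappa_S$ are nef and big
\cite[Thm.~3.1, Thm.~3.2]{Yua}, and
$\ol T=4g(g-1)\ol\omega_{X/S,a}-\pi^*\ol\kappa_S$ is nef \cite[Thm.~2.10(1)]{Yua}.
\item The volume of an adelic line bundle is the limit of the volumes of the models
which define it \cite[Thm.~5.2.1]{YZ}. In particular, bigness can be tested on a
non-empty open subscheme.
\item A $\QQ$-line bundle on a projective variety is pseudo-effective if it has
non-negative degree on every integral curve meeting a given non-empty open subset.
This follows from \cite[Thm.~0.2]{BDPP}; see \cite[Thm.~2.22]{FL} for arbitrary
characteristic. Over a field which is not algebraically closed, apply it to a
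reduced irreducible component of the geometric fiber.
\end{enumerate}

\begin{lem}\label{convex}
Let $k$ be $\ZZ$ or a field, let $\ol M$ be an adelic line bundle on $S$, and let
$0<c<c'$ be rational numbers. Suppose that a positive multiple of
$\ol\kappa_S-c'\ol M$ has a nonzero effective section on a non-empty open subscheme
of $S$. Then $\ol\kappa_S-c\ol M$ and $4g(g-1)\ol\omega_{X/S,a}-c\,\pi^*\ol M$ are big.
\end{lem}

\begin{proof}
By (b), we may shrink $S$. Put $t=c/c'$ and $\ol E=\ol\kappa_S-c'\ol M$. The two
bundles are
$$
(1-t)\,\ol\kappa_S+t\,\ol E,\qquad
\big((1-t)\,4g(g-1)\,\ol\omega_{X/S,a}+t\,\ol T\big)+t\,\pi^*\ol E .
$$
By (a), each is the sum of a nef and big bundle and a bundle with an effective
multiple.
\end{proof}

\begin{prop}\label{geometric}
Let $k$ be a field and let $a>0$. Assume that
$\ol\omega_{C/K,a}^2\geq a\,h_\Fal(C)$ for all curves $C$ of genus $g$ over function
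fields $K$ of the same characteristic as $k$. Then the conclusions of Theorem
\ref{main} hold over $k$ for all rational numbers $0<c<a$.
\end{prop}

\begin{proof}
If $\dim S=0$, every line bundle on $S$ is big by convention, and there is nothing to
prove. Assume $\dim S>0$, and choose rational numbers $c<c'<c''<a$.

Take a projective model $\ol S$ of $S$ on which the moduli morphism extends to
$\ol M_g$, and whose boundary is the support of an effective Cartier divisor $D$.
Then $\ol\lambda_S$ comes from a $\QQ$-line bundle $\lambda$ on $\ol S$, which is nef
and big by maximal variation (cf.\ \cite[\S3.4]{Yua}). Fix a rational number $t>0$
such that $(c''-c')\lambda-2tD$ is big.

Put $\ol E=\ol\kappa_S-c''\ol\lambda_S$. By the definition of adelic line bundles,
there is a $\QQ$-line bundle $E'$ on a projective model $\ol S'$ of $S$ dominating
$\ol S$, such that $\ol E-E'$ is represented by an adelic divisor lying between $-tD$
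and $tD$. Let $Z\subset\ol S'$ be an integral curve whose generic point $y$ lies in
$S$. Then
$$
(E'+tD)\cdot Z\geq\wh\deg(\ol E|_y)=\ol\omega_{X_y/y,a}^2-c''h_\Fal(X_y)\geq0 .
$$
By (c), $E'+tD$ is pseudo-effective. Therefore
$$
E'-tD+(c''-c')\lambda=(E'+tD)+\big((c''-c')\lambda-2tD\big)
$$
is big. Adding the effective class $\ol E-E'+tD$ shows that
$\ol\kappa_S-c'\ol\lambda_S$ is big. Now apply Lemma \ref{convex}.
\end{proof}

Propositions \ref{function fields} and \ref{geometric} prove Theorem \ref{main} over
fields of characteristic zero, and over all fields when $c<b_g$.

\subsection{Families over the integers}\label{sec arith}

We do not use \eqref{zhang} over number fields or for non-hyperelliptic curves in
positive characteristic. Instead, we spread out the sections obtained in
characteristic zero, in the manner of \cite[\S4.4]{Yua}. The tool is
\cite[Lem.~5.2.10]{YZ}:
\begin{enumerate}[(a)]
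\setcounter{enumi}{3}
\item If $\ol E$ is an adelic line bundle on $S/\ZZ$ whose geometric part is big on
$S_\QQ/\QQ$, then $\ol E+\CO(t)$ is big for all sufficiently large $t$.
\end{enumerate}
Let $\mathcal M$ be the fine moduli scheme over $\ZZ[1/3]$ of curves of genus $g$
with a full level-$3$ structure.

\begin{prop}\label{strata}
Let $c$ be a rational number with $0<c<a_g$. There are constants $c_0>0$ and
$p_0\geq3$, and finitely many locally closed subschemes $Y_j\subset\mathcal M$ which
are normal, integral and flat over $\ZZ$, such that:
\begin{enumerate}[(1)]
\item on each $Y_j$, a positive multiple of
$\ol\kappa_{Y_j}-c\,(\ol\lambda_{Y_j}-\CO(c_0))$ has a nowhere vanishing effective
section;
\item every point of $\mathcal M$ of residue characteristic $0$ or $p>p_0$ lies in
some $Y_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with the reduced closed subscheme $Z=\mathcal M$. If no irreducible component
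of $Z$ dominates $\Spec\ZZ$, then $Z$ lies over finitely many primes, and we stop.
Otherwise, choose a non-empty open subscheme $Y$ of $Z$ which is normal, integral and
flat over $\ZZ$. The universal curve has maximal variation over $Y_\QQ$. By
\S\ref{sec geom}, the geometric part of $\ol\kappa_Y-c\ol\lambda_Y$ is big. By (d),
a positive multiple of $\ol\kappa_Y-c(\ol\lambda_Y-\CO(t))$ has a nonzero effective
section for some $t>0$. Remove the zeros of this section from $Y$, record $Y$, and
replace $Z$ by $Z\setminus Y$.

The process ends because $\mathcal M$ is noetherian. Let $c_0$ be the largest $t$
that occurs, and let $p_0\geq3$ bound the primes below the final $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fiberwise}]
Parts (1) and (2) are Proposition \ref{function fields}. In cases (3) and (4), after
a finite extension of $K$, the curve $C$ is the fiber at a point $y\in Y_j(K)$ for
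some $j$. The section of Proposition \ref{strata} pulls back to a nonzero effective
section at $y$, so the degree of the bundle at $y$ is non-negative.

For a number field, this says $[\ol\omega_{C,a}^2]-c\,(h_\Fal(C)-c_0)\geq0$.
For a function field, the pull-back is the one described after
\cite[Thm.~4.10]{Yua}. The bundle $\CO(c_0)$ then has degree zero, and we get (3).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Choose a rational number $c'$ with $c<c'<a_g$, and apply Proposition \ref{strata} to
$c'$. If $k$ is a field of characteristic $p>p_0$, combine Theorem
\ref{fiberwise}(3) for $c'$ with Proposition \ref{geometric}.

Let $k=\ZZ$. There are a non-empty open subscheme $U\subset S$ and a connected finite
\'etale Galois cover $U'\to U$ over which $X$ has a level-$3$ structure. The generic
point of $U'$ maps to some $Y_j$, and after shrinking $U$, all of $U'$ does. By
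pull-back, a positive multiple of $\ol\kappa_S-c'\ol M$ has a nonzero effective
section on $U'$. The product of its Galois conjugates descends to $U$, and still has
norm at most one at every point of the Berkovich space. So Lemma \ref{convex} applies.
\end{proof}

\section{Optimality of the coefficients}\label{sec opt}

We give two curves over function fields, and then deduce Theorem \ref{optimal}.
In the first two subsections, $k$ is an algebraically closed field.

\subsection{An example in every genus}\label{ex1}

Assume $\mathrm{char}(k)\neq2$, and consider the curve
$$
C:\quad y^2=\prod_{i=1}^{2g+2}(x-\alpha_it-\beta_i)
$$
over $k(t)$. Choose $\alpha_i,\beta_i\in k$ such that the $\alpha_i$ are distinct, and
the $\binom{2g+2}2$ values of $t$ at which two roots meet are distinct.

At each of these values, the fiber is irreducible with one node of thickness two.
The other fibers over the affine line are smooth. The substitution $x=tx_1$,
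$y=t^{g+1}y_1$ shows that $C$ has good reduction at infinity. Hence
$$
\delta(C)=(2g+2)(2g+1).
$$
The forms $x^idx/y$ for $0\leq i<g$ are a basis of the relative differentials over
the affine line. Since $x^idx/y=t^{i-g}x_1^idx_1/y_1$, their wedge product vanishes at
infinity to order
$$
h_\Fal(C)=\frac{g(g+1)}2 .
$$

Each non-trivial reduction graph is a loop with one vertex. For such a graph
$\tau=\ell/12$ and $\sigma=w=0$, so \eqref{formulas} gives
$$
\varphi=\frac{g-1}{6g}\,\ell,\qquad \ell+\epsilon=\frac{4g-1}{3g}\,\ell .
$$
This shows that the constants $8$ and $6$ in Theorem \ref{graph intro} are optimal.
By \eqref{noether},
$$
\ol\omega_{C/K,a}^2=\frac{2(g+1)(g-1)^2}{3g}=\frac43\Big(1-\frac1g\Big)^2h_\Fal(C).
$$
This family attains Moriwaki's bound for curves with irreducible fibers \cite{Mor2}.

\subsection{An example in genus two}\label{ex2}

By Igusa's description of the moduli space in genus two \cite{Igu}, there is a curve
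$C$ over a finite extension $K$ of $k(t)$ with invariants
$$
(J_2,J_4,J_6,J_8,J_{10})=(1,0,0,0,t).
$$
Here $k$ has any characteristic. We read off the stable reduction at a place $\mathfrak p$
from Liu \cite[Thm.~1, Prop.~2]{Liu}. His auxiliary invariants are
\begin{align*}
I_4&=J_2^2-24J_4=1,\\
I_{12}&=-8J_4^3+9J_2J_4J_6-27J_6^2-J_2^2J_8=0 .
\end{align*}

The reduction is smooth if all $J_{2i}^5/J_{10}^i$ are integral. This holds when
$\mathrm{ord}_{\mathfrak p}(t)\leq0$. The reduction consists of two projective lines
meeting in three points if $J_{2i}^2/I_4^i$ vanishes at $\mathfrak p$ for
$2\leq i\leq5$. This holds when $\mathrm{ord}_{\mathfrak p}(t)>0$. In that case the
three thicknesses have sum $\ell=\mathrm{ord}_{\mathfrak p}(J_{10}/J_2^5)$, and the
smallest one is
$$
\min\Big\{\frac\ell3,\ \frac12\,\mathrm{ord}_{\mathfrak p}(I_{12}/J_2^6),\
\mathrm{ord}_{\mathfrak p}(J_4/J_2^2)\Big\}=\frac\ell3 .
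$$

So every non-trivial reduction graph consists of two vertices joined by three edges
of equal length. For this graph,
$$
\tau=\frac{7\ell}{108},\qquad \sigma=\frac\ell9,\qquad w=\frac\ell{36},\qquad
\varphi=\frac\ell{27},\qquad \ell+\epsilon=32\,\varphi .
$$
It is also the extremal graph for Moriwaki's bound in genus two \cite{Mor1}.
Since \eqref{zhang} is an equality for $g=2$, we have
$\ol\omega_{C/K,a}^2=\frac25\varphi(C)>0$. Then \eqref{noether} gives
$12\,h_\Fal(C)=81\,\ol\omega_{C/K,a}^2$, that is,
$$
\ol\omega_{C/K,a}^2=\frac4{27}\,h_\Fal(C).
$$

\subsection{Consequence for the optimal coefficients}

\begin{proof}[Proof of Theorem \ref{optimal}]
All the lower bounds follow from Theorems \ref{fiberwise} and \ref{main}. The upper
bound in the last statement follows from \S\ref{ex2}.

In characteristic zero, both examples can be defined over finite extensions of
$\QQ(t)$. Spread out either of them to a smooth relative curve $X\to S$ over $\ZZ$,
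with $S$ normal and $\dim S_\QQ=1$. It has maximal variation, since its generic fiber
has a place of bad stable reduction. Let $s$ be the ratio computed above, so that
$s=\frac43(1-\frac1g)^2$ or $s=\frac4{27}$, and let $c'>s$ be rational.

The geometric part of $\ol\kappa_S-c'\ol\lambda_S$ has negative degree, so it is not
big. This proves $s_g\leq s$.

The geometric part of $c'\ol\lambda_S-\ol\kappa_S$ has positive degree, so it is big.
By (d), a positive multiple of $c'\ol\lambda_S-\ol\kappa_S+\CO(t_0)$ has a nonzero
effective section for some $t_0$. Away from its finitely many zeros in $S(\ol\QQ)$,
$$
[\ol\omega_{X_y,a}^2]\leq c'\,h_\Fal(X_y)+t_0 .
$$
The geometric part of $\ol\lambda_S$ is big, so the height inequality
\cite[Thm.~5.3.5]{YZ} shows that $h_\Fal(X_y)$ is not bounded above on $S(\ol\QQ)$.
Hence $[\ol\omega_{X_y,a}^2]-c\,h_\Fal(X_y)$ is not bounded below for any $c>c'$.
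Letting $c'$ decrease to $s$ gives the upper bounds over $\ol\QQ$.
\end{proof}

\begin{thebibliography}{BDPP}

\bibitem[BR]{BR} M. Baker, R. Rumely, \emph{Harmonic analysis on metrized graphs},
Canad. J. Math. 59 (2007), 225--275.

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, \emph{The
pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira
dimension}, J. Algebraic Geom. 22 (2013), 201--248.

\bibitem[Cin1]{Cin1} Z. Cinkir, \emph{Zhang's conjecture and the effective Bogomolov
conjecture over function fields}, Invent. Math. 183 (2011), 517--562.

\bibitem[Cin2]{Cin2} Z. Cinkir, \emph{The tau constant and the edge connectivity of a
metrized graph}, Electron. J. Combin. 19 (2012).

\bibitem[Cin3]{Cin3} Z. Cinkir, \emph{Admissible invariants of genus 3 curves},
Manuscripta Math. 148 (2015), 317--339.

\bibitem[Don]{Don} K. Dong, \emph{One complex metric and geometric adelic nefness},
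arXiv:2611.09319.

\bibitem[FL]{FL} M. Fulger, B. Lehmann, \emph{Zariski decompositions of numerical
cycle classes}, J. Algebraic Geom. 26 (2017), 43--106.

\bibitem[GGK]{GGK} Z. Gao, T. Ge, L. K\"uhne, \emph{The uniform Mordell--Lang
conjecture}, arXiv:2105.15085.

\bibitem[GZ]{GZ} Z. Gao, S. Zhang, \emph{Heights of Ceresa and Gross--Schoen cycles},
arXiv:2407.01304.

\bibitem[Igu]{Igu} J. Igusa, \emph{Arithmetic variety of moduli for genus two},
Ann. of Math. 72 (1960), 612--649.

\bibitem[LLY]{LLY} A. Lin, F. Lu, J. W. Yap, \emph{Uniform height gaps in arbitrary
characteristics}, arXiv:2610.11905.

\bibitem[Liu]{Liu} Q. Liu, \emph{Courbes stables de genre 2 et leur sch\'ema de
modules}, Math. Ann. 295 (1993), 201--222.

\bibitem[LSW]{LSW} N. Looper, J. Silverman, R. Wilms, \emph{A uniform quantitative
Manin--Mumford theorem for curves over function fields}, arXiv:2101.04593.

\bibitem[Mor1]{Mor1} A. Moriwaki, \emph{Bogomolov conjecture for curves of genus 2
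over function fields}, J. Math. Kyoto Univ. 36 (1996), 687--695.

\bibitem[Mor2]{Mor2} A. Moriwaki, \emph{Bogomolov conjecture over function fields for
stable curves with only irreducible fibers}, Compositio Math. 105 (1997), 125--140.

\bibitem[Wil1]{Wil1} R. Wilms, \emph{Degeneration of Riemann theta functions and of
the Zhang--Kawazumi invariant with applications to a uniform Bogomolov conjecture},
preprint, 2021.

\bibitem[Wil2]{Wil2} R. Wilms, \emph{On arithmetic intersection numbers on
self-products of curves}, J. Algebraic Geom. 31 (2022), 397--424.

\bibitem[Wil3]{Wil3} R. Wilms, \emph{A uniform lower bound for the Zhang--Kawazumi
invariant and applications to the Bogomolov conjecture}, arXiv:2609.35736.

\bibitem[YYZ]{YYZ} J. Yu, X. Yuan, S. Zhou, \emph{Quantitativity on the number of
rational points in the Mordell conjecture}, arXiv:2602.01820.

\bibitem[Yua]{Yua} X. Yuan, \emph{Arithmetic bigness and a uniform Bogomolov-type
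result}, arXiv:2108.05625.

\bibitem[YZ]{YZ} X. Yuan, S. Zhang, \emph{Adelic line bundles on quasi-projective
varieties}, arXiv:2105.13587. Statements are numbered as they are cited in \cite{Yua}.

\bibitem[Zha1]{Zha1} S. Zhang, \emph{Admissible pairing on a curve}, Invent. Math. 112
(1993), 171--193.

\bibitem[Zha2]{Zha2} S. Zhang, \emph{Gross--Schoen cycles and dualising sheaves},
Invent. Math. 179 (2010), 1--73.

\bibitem[Zha3]{Zha3} S. Zhang, \emph{Positivity of heights of codimension 2 cycles
over function field of characteristic 0}, arXiv:1001.4788.

\end{thebibliography}

\end{document}
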